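\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\bm}{\mathcal{M}}
\newcommand{\bh}{\mathcal{H}}
\newcommand{\si}{\sigma}
\newcommand{\hd}{H^0(X,L^d)}
\newcommand{\Rhd}{\Rr H^0(X,L^d)}
\newcommand{\Rcsi}{\Rr C_{\sigma}}

\newtheorem{theo}{Theorem}
\newtheorem{lemme}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\title{Rarefaction of real curves with many components\\ through Taylor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
Gayet and Welschinger proved that, among the real divisors of a high power $L^d$ of a positive
line bundle on a real projective surface, the nearly maximal ones are exponentially rare.
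We give a short proof of this theorem, without currents. Near a real point, a typical section is
well approximated on a ball of radius $r$ by its Taylor polynomial of degree $O(dr^2)$, and
B\'ezout's theorem then bounds the number of its nodal domains.
The proof works in every dimension and for every smooth metric with positive curvature.

\section*{Introduction}

Throughout, $X$ is a connected complex projective manifold of dimension $n\geq 1$ with an
antiholomorphic involution $c_X$, whose fixed set is $\Rr X$. It carries a holomorphic line bundle
$L$, with an antiholomorphic involution $c_L$ lifting $c_X$ and a smooth $c_L$-invariant Hermitian
metric $h$ of positive curvature $\omega$. Integrating $h^d$ against $\omega^n/\int_X\omega^n$
makes $\hd$ a Hermitian space. The sections such that $c_L\circ\si=\si\circ c_X$ form a Euclidean
space $\Rhd$, on which $\mu$ denotes the probability measure with density proportional to
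$e^{-\langle\si,\si\rangle}$. We write $\Rr\Delta_d$ for the set of real sections that are not
transverse to the zero section. For $\si\in\Rhd\setminus\Rr\Delta_d$, we are interested in the number
$b_0(\Rcsi)$ of components of $\Rcsi=C_\si\cap\Rr X$, where $C_\si=\si^{-1}(0)$.

\subsection{Real projective surfaces}

If $n=2$, then $C_\si$ is a curve of genus $g(C_\si)=\frac12(d^2L^2-d\,c_1(X).L+2)$, and the
Harnack--Klein inequality allows it at most $g(C_\si)+1$ real components. Following \cite{GW}, set
$$\bm^a_d=\{\si\in\Rhd\setminus\Rr\Delta_d \ |\ b_0(\Rcsi)\geq g(C_\si)+1-ad\}.$$

\begin{theo}\label{principal}
Assume that $n=2$. There are constants $C,D>0$, depending only on $(X,L,h)$, such that for all
$d\in\Nn^*$ and all real numbers $a\geq1$,
$$\mu(\bm^a_d)\leq Ce^{-Dd/a}.$$
\end{theo}

Taking $a=a(d)$ gives the main theorem of Gayet and Welschinger \cite[Theorem~1]{GW},
where the bound is $Cd^6e^{-Dd/a(d)}$ and the constants may depend on the sequence $a(d)$.

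\subsection{Real curves and higher dimensions}

Theorem \ref{principal} follows at once from the next estimate, whose proof is the same in all
dimensions.

\begin{theo}\label{general}
There is a constant $C>0$, depending only on $(X,L,h)$, such that for all $d\in\Nn^*$ and all
$t\in[1,d]$,
$$\mu\{\si\in\Rhd\setminus\Rr\Delta_d\ |\ b_0(\Rcsi)\geq C(td)^{n/2}\}\leq Ce^{-t}.$$
\end{theo}

Thus, for every $\epsilon>0$, the probability of having $\epsilon d^n$ components is exponentially
small in $d$. For $n=1$ we recover \cite[Theorem~2]{GW}, without its factor $d^{3/2}$.

\begin{coro}\label{courbes}
Assume that $n=1$. There are constants $C,D>0$ such that for all $d\in\Nn^*$ and all $\epsilon>0$,
$$\mu\{\si\in\Rhd\setminus\Rr\Delta_d\ |\ \#\Rcsi\geq\epsilon\sqrt d\}\leq Ce^{-D\epsilon^2}.$$
\end{coro}

\subsection{Strategy of the proof and earlier work}

Since $h$ is real, each real point has a real holomorphic frame of $L$ in which the weight of $h$
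vanishes to second order. In this frame, a suitably normalized random section of $L^d$ is a
holomorphic function of size $e^{O(t)}$ on the complex ball of radius $r=\sqrt{t/d}$.
Except with probability $O(e^{-t})$, its value and gradient are nowhere both smaller than
$e^{-O(t)}$ on the real ball. Its Taylor polynomial of degree $O(t)$ then detects all of its nodal
domains, so there are $O(t^n)$ of them. As $O(r^{-n})$ such balls cover $\Rr X$, the total is
$O((td)^{n/2})$. Apart from textbook facts, the only input is the leading term of the Bergman kernel
on the diagonal, that is, Tian's theorem, stated in \S\ref{tian}.

The proof in \cite{GW} also uses Tian's theorem. It combines it with off-diagonal estimates of the
Bergman kernel, large deviations for currents of integration, and de Th\'elin's theorem on laminar
limits of curves, and it needs a second argument when $a(d)$ is unbounded.
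Bayraktar and Karaca \cite{BK} state, for fixed $a$, a bound with an exponent of order $d^2$, which
we do not recover; they also rely on de Th\'elin's theorem.
The idea of deducing rarefaction from an approximation of lower degree is due to Diatta and Lerario
\cite{DL}, whose work is the closest to the present one. They treat the Fubini--Study metric on
$\Cc P^n$, by means of spherical harmonics, the volume of tubes around the discriminant and Thom's
isotopy lemma. Ancona \cite{Ancona} carried their approach over to general $X$ with the help of
partial and logarithmic Bergman kernels. For fixed $a$ he obtains $O(e^{-c\sqrt d\log d})$, and
$O(e^{-cd})$ when $h$ is analytic. These two papers control all Betti numbers, but neither gives
Theorem \ref{principal} for an arbitrary smooth metric. Their approximations are global and preserve
the isotopy type. Ours is local and need only be close in the uniform norm, which is why a Taylor
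polynomial suffices.

The local tools are adapted from known ones. Bounding the topology of a level set through Taylor
polynomials goes back to Yomdin \cite{Yomdin}. The count of the nodal domains on which a function
exceeds a threshold comes from Polterovich and Sodin \cite{PS} and is developed in \cite{Coarse}.
Lemma \ref{taylor} is a real variant of the logarithmic bounds of \cite{Bezout}, and it ends with the
classical count of critical points, as in \cite{Milnor}. The net argument of Proposition \ref{local}
is a quantitative form of Bulinskaya's lemma; compare Nazarov and Sodin \cite[\S5]{NS}.
Our contribution is to apply these tools at the scale $\sqrt{t/d}$, in the frames described above.
The versions we need are proved in full.

\subsection{Description of the paper}

Section \ref{ball} bounds the number of nodal domains of a holomorphic function in a ball.
Section \ref{sections} turns random sections into functions to which this bound applies.
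The theorems are proved in Section \ref{proofs}, and Section \ref{final} compares them with the
expected number of components.

\section{Nodal domains of holomorphic functions in a ball}\label{ball}

Let $B(\rho)$ be the open ball of radius $\rho$ centered at $0\in\Cc^n$, and
$\Rr B(\rho)=B(\rho)\cap\Rr^n$. Let $\bh$ be the space of holomorphic functions on $B(5)$ that are
real on $\Rr B(5)$. For $f\in\bh$, denote by $\nu(f)$ the number of components of
$\Rr B(2)\setminus f^{-1}(0)$ that meet $\Rr B(1)$.\footnote{The function $\nu$ is Borel. Indeed,
$\nu(f)\geq k$ means that $f$ is nonzero at $k$ rational points of $\Rr B(1)$, no two of which are
joined by a path in $\Rr B(2)\setminus f^{-1}(0)$, and the existence of such a path is an open
condition on $f$.}

\subsection{A deterministic bound}

\begin{lemme}\label{taylor}
Let $M>0$, $m\in\Nn^*$ and $\epsilon=2^{-m}M$. If $f\in\bh$ satisfies
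$$|f|\leq M\ \text{ on } B(4)\qquad\text{and}\qquad |f|+|\nabla f|>6\epsilon\ \text{ on }\Rr B(2),$$
then $\nu(f)\leq(2m+1)^n$.
\end{lemme}

\begin{proof}
The homogeneous part of degree $k$ of $f$ is
$f_k(z)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}z)e^{-ik\theta}d\theta$. It is bounded by $M$ on
$B(4)$, hence by $2^{-k}M$ on $B(2)$. The real polynomial $P=f_0+\dots+f_m$ thus satisfies
$|f-P|\leq\epsilon$ on the closure of $B(2)$. For $x\in\Rr^n$, set
$$Q(x)=\big(P(x)^2-\epsilon^2\big)\big(4-|x|^2\big).$$
Let $U$ be a component of $\Rr B(2)\setminus f^{-1}(0)$ containing a point $x_0\in\Rr B(1)$.
At each $x\in\partial U$, either $f(x)=0$ or $|x|=2$. Therefore $Q\leq0$ on $\partial U$.

We claim that $Q$ is positive somewhere in $U$. Otherwise $|P|\leq\epsilon$, and so
$|f|\leq2\epsilon$, on $\overline U$. The function $|f(x)|-2\epsilon|x-x_0|^2$ is then positive at
$x_0$ and nonpositive on $\partial U$, so it has a positive maximum at some $x\in U$.
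At this point $|x-x_0|<1$ and $|\nabla f(x)|=4\epsilon|x-x_0|\leq4\epsilon$. Hence
$|f(x)|+|\nabla f(x)|\leq6\epsilon$, contrary to the hypothesis.

Now take distinct components $U_1,\dots,U_l$ of this kind. By the above, if $v\in\Rr^n$ is small
enough, the maximum of $Q(x)-\langle v,x\rangle$ on each $\overline{U_i}$ is attained in $U_i$.
The system $\nabla Q=v$ then has at least $l$ real solutions. By Sard's theorem we may choose for $v$
a regular value of $\nabla Q:\Rr^n\to\Rr^n$. These solutions are then nondegenerate, hence isolated
among the complex solutions. The system has $n$ equations of degree at most $2m+1$, so
B\'ezout's theorem gives $l\leq(2m+1)^n$.
\end{proof}

\subsection{A large deviation estimate}

\begin{prop}\label{local}
There is a constant $c_n>0$, depending only on $n$, with the following property.
Let $\lambda\geq1$ and let $f$ be a random element of a finite-dimensional subspace of $\bh$ such that
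\begin{enumerate}
\item[(i)] $\Ee|f(z)|^2\leq e^\lambda$ for every $z\in B(5)$;
\item[(ii)] for every $x\in\Rr B(2)$, the vector $J(x)=(f(x),\nabla f(x))\in\Rr^{n+1}$ has a density
bounded by $e^\lambda$.
\end{enumerate}
Then $\Pp\{\nu(f)>c_n\lambda^n\}\leq c_ne^{-\lambda}$.
\end{prop}

\begin{proof}
Implied constants depend only on $n$. Set $M=e^\lambda$ and $m=\lceil(n+4)\lambda/\log2\rceil$, so
that $\epsilon=2^{-m}M\leq M^{-n-3}$. Since $(2m+1)^n=O(\lambda^n)$, it suffices to show that the
hypotheses of Lemma \ref{taylor} fail with probability $O(1/M)$.

The mean value inequality on balls of radius one and (i) give
$$\Ee\sup_{B(4)}|f|^2\leq\frac1{\mathrm{Vol}\,B(1)}\int_{B(5)}\Ee|f|^2\leq5^{2n}M.$$
By Markov's inequality, the first hypothesis fails with probability at most $5^{2n}/M$.

Fix a set $S\subset\Rr B(2)$ of $O(\epsilon^{-n})$ points which is $\epsilon$-dense in $\Rr B(2)$.
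When the first hypothesis holds, $J$ is $O(M)$-Lipschitz on $\Rr B(2)$ by Cauchy's estimates.
If the second one then fails, we get $|J(y)|=O(M\epsilon)$ for some $y\in S$. By (ii), the
probability of the latter event is
$$O\big(\epsilon^{-n}\cdot M\cdot(M\epsilon)^{n+1}\big)=O(M^{n+2}\epsilon)=O(1/M),$$
as required.
\end{proof}

\section{Random sections near the real locus}\label{sections}

\subsection{Tian's theorem}\label{tian}

Let $(\si_i)$ be an orthonormal basis of $\hd$ and $\|\cdot\|$ the pointwise norm given by $h^d$.
We use the theorem of Tian \cite{Tian} in the following form, which is contained in
\cite[Theorem~1]{Zelditch}:
\begin{quote}
\emph{As $d\to\infty$, the function $d^{-n}\sum_i\|\si_i\|^2$ converges in $C^2(X)$ to a positive
constant.}
\end{quote}
The involution $\si\mapsto c_L\circ\si\circ c_X$ of $\hd$ is antiunitary, so the $\si_i$ can be
chosen real. A section with law $\mu$ is then $\si=\sum a_i\si_i$, where the $a_i$ are independent
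centered real Gaussian variables of variance $1/2$. Hence the function
$$\beta_d(x)=d^{-n}\,\Ee\|\si(x)\|^2=\tfrac12d^{-n}\sum_i\|\si_i(x)\|^2$$
is positive for large $d$, and $\log\beta_d$ remains bounded in $C^2(X)$ as $d\to\infty$.

\subsection{Rescaled sections}\label{rescaled}

Assume that $\Rr X\neq\emptyset$. Choose finitely many holomorphic charts of $X$, each identified
with $B(7)$ so that $c_X$ is the complex conjugation, such that the corresponding balls $\Rr B(1)$
cover $\Rr X$. We take them small enough for $L$ to have a real holomorphic frame $s$ on each.

In such a chart, the weight $\phi=-\log h(s,s)$ has positive definite complex Hessian and satisfies
$\phi(\bar z)=\phi(z)$. Its first derivatives in the imaginary directions therefore vanish at real
points. For $p\in\Rr B(1)$ and $w\in B(5)$, set
$$\ell_p(w)=\phi(p)+\sum_{j=1}^n\frac{\partial\phi}{\partial x_j}(p)\,w_j,\qquad
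q_p(w)=\phi(p+w)-\mathrm{Re}\,\ell_p(w).$$
The affine holomorphic function $\ell_p$ has real coefficients, and $q_p$ vanishes at $0$ together with
its differential. Since $B(6)$ is relatively compact in $B(7)$, there is a constant $c>0$, independent
of the chart, of $p$ and of $w$, such that
\begin{equation}\label{poids}
|q_p(w)|\leq c|w|^2\qquad\text{and}\qquad
\big(\partial_j\bar\partial_kq_p(w)\big)_{j,k}\geq c^{-1}\mathrm{Id}.
\end{equation}

Let $t\in[1,d]$ and $r=\sqrt{t/d}\leq1$. Write $\si\in\Rhd$ in the chart as $\si=u\,s^d$, and define
\begin{equation}\label{deff}
f(z)=d^{-n/2}\,u(p+rz)\,e^{-d\ell_p(rz)/2},\qquad z\in B(5).
\end{equation}
This function belongs to $\bh$, depends linearly on $\si$, and vanishes at $z$ exactly when $\si$
vanishes at $p+rz$.

\begin{prop}\label{check}
There are constants $A,d_0\geq1$ such that for all $d\geq d_0$ and $t\in[1,d]$, in each chart and for
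each $p\in\Rr B(1)$, the random function (\ref{deff}) satisfies conditions (i) and (ii) of
Proposition \ref{local} for every $\lambda\geq At$.
\end{prop}

\begin{proof}
Set $K(z)=\Ee|f(z)|^2$. As $\|\si\|^2=|u|^2e^{-d\phi}$, we have
$$\log K(z)=\log\beta_d(p+rz)+d\,q_p(rz).$$
Recall that $dr^2=t\geq1$. For $d$ large enough, \S\ref{tian} and (\ref{poids}) give, on $B(5)$ and
uniformly in all parameters,
$$|\log K|=O(t),\qquad
H:=\big(\partial_j\bar\partial_k\log K\big)_{j,k}\geq r^2\Big(\frac dc-O(1)\Big)\mathrm{Id}
\geq\frac1{2c}\,\mathrm{Id}.$$
The first estimate gives (i). Since $f$ is holomorphic, $\partial_jK=\Ee(\partial_jf\,\bar f)$ and
$\partial_j\bar\partial_kK=\Ee(\partial_jf\,\overline{\partial_kf})$. At a real point, $f$ and
$\partial_jf=\partial f/\partial x_j$ are real. The covariance matrix of the centered Gaussian vector
$(f,\nabla f)$ at such a point thus has determinant
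$$\det\begin{pmatrix}K&\bar\partial_kK\\ \partial_jK&\partial_j\bar\partial_kK\end{pmatrix}
=K\det\Big(\partial_j\bar\partial_kK-\frac{\partial_jK\,\bar\partial_kK}{K}\Big)
=K^{n+1}\det H\geq e^{-O(t)}.$$
The density of this vector is therefore at most $e^{O(t)}$, which gives (ii).
\end{proof}

\section{Proof of the theorems}\label{proofs}

\subsection{Proof of Theorem \ref{general}}

We may assume that $\Rr X\neq\emptyset$. We may also assume that $d\geq d_0$, since for $d<d_0$ the
bound is trivial once $C\geq e^{d_0}$. Implied constants now depend only on $(X,L,h)$.

We first pass from components to nodal domains. For $\si\notin\Rr\Delta_d$, the set $\Rcsi$ is a
closed smooth hypersurface of $\Rr X$. With coefficients in $\Zz/2\Zz$, the sequence
$$H_n(\Rr X,\Rcsi)\to H_{n-1}(\Rcsi)\to H_{n-1}(\Rr X)$$
is exact. Its middle term has dimension $b_0(\Rcsi)$, and its first term is isomorphic to
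$H^0(\Rr X\setminus\Rcsi)$ by Poincar\'e--Lefschetz duality. Setting $b=\dim H_{n-1}(\Rr X)$, we get
$b_0(\Rcsi)\leq b+b_0(\Rr X\setminus\Rcsi)$.

Let $r=\sqrt{t/d}$. In each chart of \S\ref{rescaled}, cover $\Rr B(1)$ by $O(r^{-n})$ balls
$p+\Rr B(r)$ with $p\in\Rr B(1)$. This gives a covering of $\Rr X$ by $N=O((d/t)^{n/2})$ balls.
Let $\nu_1,\dots,\nu_N$ be the values of $\nu$ on the associated functions (\ref{deff}).
Distinct components of $\Rr X\setminus\Rcsi$ that meet $p+\Rr B(r)$ contain distinct components of
$(p+\Rr B(2r))\setminus\Rcsi$ that meet $p+\Rr B(r)$. Hence
\begin{equation}\label{somme}
b_0(\Rcsi)\leq b+\nu_1+\dots+\nu_N.
\end{equation}
On the other hand, Propositions \ref{local} and \ref{check} give
\begin{equation}\label{queue}
\mu\{\nu_i>c_n\lambda^n\}\leq c_ne^{-\lambda}\qquad\text{for all }\lambda\geq At.
\end{equation}
Taking $\lambda=At$, we see that $b_0(\Rcsi)=O(Nt^n)=O((td)^{n/2})$ outside a set of measure at most
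$c_nNe^{-t}$. This is already enough for Theorem \ref{principal}, where $t$ is proportional to $d$
and $N$ is bounded.

To remove the factor $N$ in general, let $R_i=\max(\nu_i-c_n(At)^n,0)$. Integrating (\ref{queue}),
we find
$$\Ee R_i\leq nc_n^2\int_t^\infty\lambda^{n-1}e^{-\lambda}d\lambda=O(t^ne^{-t}).$$
By Markov's inequality, $\sum_iR_i\leq Nt^n$ outside a set of measure $O(e^{-t})$. Outside this set,
(\ref{somme}) yields $b_0(\Rcsi)\leq b+(c_nA^n+1)Nt^n=O((td)^{n/2})$. \qed

\subsection{Proof of Theorem \ref{principal}}

Let $C$ be given by Theorem \ref{general} and set $D=\min(1,L^2/(8C))$. Choose $d_1\geq1/D$ such
that $g(C_\si)+1\geq\frac38d^2L^2$ whenever $d\geq d_1$. If $d\geq d_1$ and $a\leq\frac14dL^2$, then
every $\si\in\bm^a_d$ satisfies
$$b_0(\Rcsi)\geq\tfrac18d^2L^2\geq CDd^2.$$
Theorem \ref{general} with $t=Dd$ gives $\mu(\bm^a_d)\leq Ce^{-Dd}\leq Ce^{-Dd/a}$.
In the remaining cases $d/a\leq\max(d_1,4/L^2)$, and it suffices to enlarge the prefactor $C$ so that
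the bound exceeds one. \qed

\subsection{Proof of Corollary \ref{courbes}}

Let $C$ be given by Theorem \ref{general}, enlarged so that $C\geq\max(e,\deg L)$. Set $D=C^{-2}$ and
$t=D\epsilon^2$, so that $\epsilon\sqrt d=C\sqrt{td}$. For $t\in[1,d]$ the statement is
Theorem \ref{general}. For $t<1$ the bound exceeds one. For $t>d$ the set is empty, since $\si$ has
only $d\deg L$ zeros. \qed

\section{Final remarks}\label{final}

\subsection{Decay down to the order of the expectation}

The last section of \cite{GW} asks for an improvement of its Theorem 1 giving decay all the way down
to the expected number of components. On a surface with real points, this expectation is now known to
be of order $d$, see \cite{GWupper} and \cite{GWlower}. Theorem \ref{general} provides such an
improvement, up to a constant factor in the threshold. Indeed, the Harnack--Klein inequality takes
care of the values $t>d$, so that for a suitable $C$,
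$$\forall d\in\Nn^*,\ \forall t\geq1,\qquad\mu\{b_0(\Rcsi)\geq Ctd\}\leq Ce^{-t}.$$
In particular $b_0(\Rcsi)/d$ has an exponential moment bounded independently of $d$, which gives back
the estimate $\Ee\,b_0(\Rcsi)=O(d)$ of \cite{GWupper}.

\subsection{The exponent}

The proof uses no independence between the balls, and we do not claim that the exponent in
Theorem \ref{general} is optimal. In view of \cite{BK}, one may ask whether, on a surface, the
probability of having $\epsilon d^2$ components decays at least like $e^{-Dd^2}$ for every
$\epsilon>0$, with $D>0$ depending on $\epsilon$.

\end{document}
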